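\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\MHG}{\mathfrak M_H(G)}

\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{defn}{Definition}
\newtheorem*{thm}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}

\begin{document}

\title[Elementary modules and characteristic elements]{Elementary modules and characteristic elements over Iwasawa algebras}
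\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a $p$-valuable group with Iwasawa algebra $\Lambda_G$. We prove that every finitely generated torsion $\Lambda_G$-module is pseudo-isomorphic to a direct sum of quotients by principal left ideals if and only if $G$ is abelian. So the reflexive ideals in the structure theorem of Coates, Schneider and Sujatha cannot be taken to be principal. We then disprove the conjecture of Coates, Fukaya, Kato, Sujatha and Venjakob that integrality and invertibility of a characteristic element can be read off from its values at representations. The integrality part fails for every non-abelian $p$-valuable group to which it applies. For open subgroups of $\GL_2(\Zp)$ every part fails, and the interpolation formula in the $\GL_2$ main conjecture determines neither the $p$-adic $L$-function nor its image in $K_0$.
\end{abstract}

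\maketitle
\let\le=\leqslant \let\leq=\leqslant
\let\ge=\geqslant \let\geq=\geqslant

\setcounter{section}{-1}
\section{Introduction}

\subsection{Motivation}
The main conjectures of commutative Iwasawa theory rest on three facts about $\Lambda=\Zp[[T_1,\ldots,T_d]]$. A finitely generated torsion module is pseudo-isomorphic to a direct sum $\bigoplus\Lambda/\Lambda f_i$. Its characteristic element lies in $\Lambda$ itself, and not merely in the field of fractions. Finally, this element is determined by its values at characters.

The arithmetic of elliptic curves without complex multiplication asks for versions of these facts over the Iwasawa algebra of an open subgroup of $\GL_2(\Zp)$. Coates, Schneider and Sujatha \cite{CSS} proved the first one with reflexive left ideals in place of principal ones. Two-sided reflexive ideals turn out to be too scarce to serve as characteristic ideals, by work of Ardakov, Wei and Zhang \cite{AWZ} and of Ardakov \cite{A}. Coates, Fukaya, Kato, Sujatha and Venjakob \cite{CFKSV} defined characteristic elements in a $K_1$-group instead, and conjectured analogues of the second and third facts. We show that none of the three facts survives.

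\subsection{Definitions}\label{Defs}
Fix a prime $p$. For a compact $p$-adic analytic group $G$ we write $\Lambda_G=\Zp[[G]]$ and $\Omega_G=\Lambda_G/p\Lambda_G$. We call $G$ \emph{$p$-valuable} if it admits a $p$-valuation in the sense of Lazard \cite{La}. This is the class of groups treated in \cite{CSS}. It contains the pro-$p$ congruence subgroups of $\GL_n(\Zp)$ and $\SL_n(\Zp)$ for odd $p$.

Let $R$ be a noetherian domain. All modules are finitely generated left modules. An $R$-module $M$ is \emph{pseudo-null} if $\Ext^i_R(N,R)=0$ for $i=0,1$ and all submodules $N$ of $M$. Let $\cQ$ be the quotient of the category of torsion $R$-modules by the subcategory of pseudo-null modules. Two torsion modules are \emph{pseudo-isomorphic} if they are isomorphic in $\cQ$. A module is \emph{elementary} if it has the form $\bigoplus_{i=1}^nR/Rf_i$ with all $f_i\neq0$.

\subsection{Elementary modules}
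Let $G$ be $p$-valuable. The structure theorem of \cite{CSS} says that every torsion $\Lambda_G$-module is pseudo-isomorphic to $\bigoplus\Lambda_G/L_i$ for some nonzero reflexive left ideals $L_i$. It leaves open whether the $L_i$ can be chosen principal. Vogel, in the appendix to \cite{V}, found a reflexive left ideal that is not principal for a group $\Zp\rtimes\Zp$. Such an example does not decide the question, because the module does not determine the ideals $L_i$. Our first theorem decides it for every $G$.

\begin{thmA}
The following are equivalent for a $p$-valuable group $G$:
\begin{enumerate}[{(}a{)}]
\item $G$ is abelian,
\item every reflexive left ideal of $\Lambda_G$ is principal,
\item every torsion $\Lambda_G$-module is pseudo-isomorphic to an elementary module.
\end{enumerate}
\end{thmA}

The counterexamples to (c) are cokernels of explicit $2\times2$ matrices. One is written out in \S\ref{Example} for the congruence subgroups of $\SL_2(\Zp)$ and $\GL_2(\Zp)$.

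\subsection{Characteristic elements}\label{IntroChar}
We recall the setting of \cite[\S\S2--3]{CFKSV}. Suppose that $G$ has no element of order $p$, and that $H$ is a closed normal subgroup with $\Gamma:=G/H\cong\Zp$. Write $\Lambda=\Lambda_G$. The sets
\[S=\{f\in\Lambda:\Lambda/\Lambda f\mbox{ is finitely generated over }\Lambda_H\},\qquad S^\ast=\bigcup_{n\geq0}p^nS\]
are Ore sets of regular elements. A module is $S$-torsion precisely when it is finitely generated over $\Lambda_H$. Let $\MHG$ be the category of $S^\ast$-torsion modules. There is a surjective boundary map
\[\partial:K_1(\Lambda_{S^\ast})\to K_0(\MHG),\]
and $\partial[A]=[\Lambda^n/\Lambda^nA]$ when $A\in M_n(\Lambda)$ is invertible over $\Lambda_{S^\ast}$. A \emph{characteristic element} of $M\in\MHG$ is any $\xi$ with $\partial\xi=[M]$.

Let $\cO$ be the ring of integers of a finite extension of $\Qp$, and let $\rho:G\to\GL_n(\cO)$ be a continuous representation. The map $g\mapsto\rho(g)\cdot gH$ extends to a ring homomorphism from $\Lambda_{S^\ast}$ to the $n\times n$ matrices over the field of fractions $Q_\cO(\Gamma)$ of $\cO[[\Gamma]]$. Taking determinants gives a homomorphism
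\[\Phi_\rho:K_1(\Lambda_{S^\ast})\to Q_\cO(\Gamma)^\times.\]
The value $\xi(\rho)$ of $\xi$ at $\rho$ is the value of $\Phi_\rho(\xi)$ at the trivial character of $\Gamma$.

\begin{conj}[{\cite[Conjecture 4.8]{CFKSV}}]
Let $\mathcal X$ be one of the four sets
\[\Lambda,\qquad\Lambda[1/p],\qquad\Lambda^\times,\qquad\Lambda[1/p]^\times.\]
An element $\xi\in K_1(\Lambda_{S^\ast})$ is the class of a unit of $\Lambda_{S^\ast}$ lying in $\mathcal X$ if and only if, for every $\rho$, the element $\Phi_\rho(\xi)$ lies in the corresponding subset of $Q_\cO(\Gamma)$.
\end{conj}

The conjecture also has variants which use only Artin representations, or only the values $\xi(\rho)$. Our counterexamples apply to these as well. The first two cases contain the analogue of the second fact above, and the last two say that the values of $\xi$ determine it up to a unit. Closely related integrality questions were studied by Ardakov and Wadsley \cite{AW} for $p$-torsion modules, and by Nichifor and Palvannan \cite{NP} for groups of dimension one.

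\begin{thmB}
Let $G$ be a non-abelian $p$-valuable group, and let $H$ be a closed normal subgroup with $G/H\cong\Zp$. There is a matrix $A\in M_2(\Lambda)$, invertible over $\Lambda_S$, such that no characteristic element of $\Lambda^2/\Lambda^2A$ is the class of an element of $\Lambda[1/p]$.
\end{thmB}

Clearly $\Phi_\rho([A])\in\cO[[\Gamma]]$ for every $\rho$. So the first two cases of the Conjecture fail for all of these groups.

\subsection{Open subgroups of $\GL_2(\Zp)$}
For the groups that arise from elliptic curves the failure is more severe.

\begin{thmC}
Let $p\geq5$, let $G$ be an open subgroup of $\GL_2(\Zp)$, and let $H$ consist of the elements of $G$ whose determinant is a root of unity. Then $K_1(\Lambda_{S^\ast})$ has a free abelian subgroup $\Xi$ of infinite rank such that
\begin{enumerate}[{(}a{)}]
\item $\Phi_\rho(\xi)=1$ for all $\xi\in\Xi$ and all continuous representations $\rho$ of $G$,
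\item $\partial$ is injective on $\Xi$,
\item no element of $\Xi$ other than $1$ is the class of an element of $\Lambda[1/p]$.
\end{enumerate}
In particular all four cases of the Conjecture are false for $G$.
\end{thmC}

Let $E/\mathbb Q$ be an elliptic curve without complex multiplication, with good ordinary reduction at $p\geq5$. Its $p$-adic Galois representation has open image $G$ in $\GL_2(\Zp)$ by \cite{Se}. The main conjecture of \cite[\S5]{CFKSV} asks for an element $\mathcal L_E$ whose values at Artin representations are prescribed by twisted $L$-values of $E$, and which is a characteristic element of the dual Selmer group.

\begin{corD}
Let $G$ be as in Theorem C and let $\mathcal L\in K_1(\cO[[G]]_{S^\ast})$. Then infinitely many elements of this group take the same value as $\mathcal L$ at every continuous representation and have pairwise distinct boundaries.
\end{corD}

So the interpolation formula does not characterise $\mathcal L_E$, even up to units, and the $L$-values cannot single out the class of the Selmer group in $K_0$. This does not contradict the main conjecture, read as the assertion that some element has both properties. Nor do we decide whether the dual Selmer group of any particular curve is pseudo-isomorphic to an elementary module.

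\subsection{The main ingredient}
Theorems A and B need an invariant that pseudo-null modules cannot change. It comes from the following result, whose terms are defined in \S\ref{Sympl}.

\begin{thm}[Theorem \ref{Sympl}]
Let $R$ be a filtered ring which is commutative to order $e$, and let $\fq$ be a symplectic prime of $\gr R$. If $N$ is an $R$-module such that $(\gr N)_\fq$ has finite length, then this length is divisible by $p$.
\end{thm}

In characteristic zero the length would vanish, by Gabber's theorem \cite{Ga}. Our proof adapts the trace computation behind that theorem. The idea of using Gabber's theorem to restrict the subquotients of a module supported on a hypersurface is due to Bernstein and Lunts \cite{BL}. We choose a hypersurface on which a point of codimension one has order exactly $p$ in the local Chow group, and obtain an invariant with values in $\mathbb Z/p\mathbb Z$.

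Theorem C is independent of this. It uses an anti-automorphism of $\GL_2(\Zp)$ that preserves every conjugacy class, a device familiar from the work of Gelfand and Kazhdan.

\subsection{Extending the coefficients}\label{IntroCoeff}
Theorem A is not caused by the smallness of $\Zp$. If $G$ is non-abelian of dimension at least three, there is a torsion $\Lambda_G$-module $M$ such that $\cO\otimes M$ is not pseudo-isomorphic to an elementary $\cO[[G]]$-module for any unramified $\cO$. See \S\ref{Coeff}.

\section{Preliminaries}

\subsection{Filtered rings}\label{Filt}
In \S\S1--3, $R$ is a ring with a complete separated decreasing filtration $(F^nR)_{n\in\mathbb Z}$ such that $F^0R=R$. We assume that $B:=\gr R$ is a polynomial ring over a finite field $k$ of characteristic $p$, in finitely many homogeneous variables of positive degree. The \emph{degree} of a nonzero $x\in R$ is the largest $n$ with $x\in F^nR$, and its \emph{symbol} $\gr x$ is its image in $F^nR/F^{n+1}R$. The \emph{Rees ring} is
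\[\widetilde R=\bigoplus_{n\in\mathbb Z}F^nR\cdot t^{-n}\subseteq R[t,t^{-1}],\qquad\mbox{so that}\quad\widetilde R/t\widetilde R=B.\]
A filtration on a module $M$ is \emph{good} if the corresponding Rees module $\widetilde M$ is finitely generated.

We use the following standard facts from \cite[Chapters II and III]{LV}. The ring $\widetilde R$ is noetherian, and $R$ is an Auslander regular domain. Every module has a good filtration, and good filtrations induce good filtrations on submodules and quotients. The grade of $M$ equals the grade of $\gr M$. In particular, $M$ is torsion if and only if $\gr M$ is torsion, and $M$ is pseudo-null if and only if the support of $\gr M$ has codimension at least two.

\subsection{Additive functions}\label{Additive}
Let $\mathcal S$ be a class of finitely generated $B$-modules closed under submodules, quotients and extensions. Let $\lambda$ be a function from $\mathcal S$ to an abelian group, additive on short exact sequences. The next lemma is well known.

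\begin{lem}
The condition $\gr M\in\mathcal S$ and the value $\lambda(\gr M)$ do not depend on the good filtration on $M$. The $R$-modules satisfying this condition are closed under submodules, quotients and extensions, and $M\mapsto\lambda(\gr M)$ is additive on them.
\end{lem}
\begin{proof}
Let $L,L'\subseteq M[t,t^{-1}]$ be the Rees modules of two good filtrations. The module $L+t^iL'$ equals $L$ for $i\gg0$ and equals $t^iL'$ for $i\ll0$. Comparing consecutive values of $i$, we may assume that $tL'\subseteq L\subseteq L'$. Then both $L/tL$ and $L'/tL'$ have a two-step filtration with factors isomorphic to $L'/L$ and $L/tL'$. This proves the first statement. The second follows because $\gr$ is exact for induced filtrations.
\end{proof}

\subsection{The characteristic cycle}\label{Cycle}
For a torsion $R$-module $M$ put
\[\ch(M)=\sum_{(P)}\ell\big((\gr M)_{(P)}\big)\,[P],\]
where $(P)$ runs over the primes of height one in $B$ and $\ell$ denotes length. By Lemma \ref{Additive}, $\ch$ is well defined and additive. It is effective, and it vanishes exactly on pseudo-null modules. Hence every object of $\cQ$ has finite length, and $M$ is simple in $\cQ$ if $\ch(M)=[P]$ for a single prime element $P$.

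If $0\neq f\in R$ then $\gr(R/Rf)=B/B\gr f$. So $\ch(R/Rf)$ is the divisor of $\gr f$.

\subsection{Lengths on a singular curve}\label{Curve}

\begin{lem}
Let $C$ be a commutative noetherian local ring, and let $P\in C$ be such that $D=C/PC$ is a domain of dimension one. Suppose that $p$ divides $\ell(D/xD)$ for every nonzero $x\in D$. Then there is an additive function $\delta$, with values in $\mathbb Z/p\mathbb Z$, on the finitely generated $C$-modules killed by a power of $P$, such that $\delta(D)=0$ and $\delta(N)=\ell(N)\bmod p$ whenever $N$ has finite length.
\end{lem}
\begin{proof}
Let $N$ be a $D$-module of rank $r$. Choose an injection $\phi:D^r\to N$ and put $\delta(N)=\ell(\coker\phi)\bmod p$. If $\psi$ is an injective endomorphism of $D^r$, then $\ell(\coker\psi)=\ell(D/D\det\psi)$ by \cite[Lemma A.2.6]{Fu}. This is divisible by $p$, so $\phi$ and $\phi\psi$ give the same value. Any two choices $\phi,\phi'$ satisfy $\phi\psi=\phi'\psi'$ for suitable $\psi,\psi'$. Thus $\delta(N)$ is well defined.

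Given an exact sequence $0\to N'\to N\to N''\to0$ of $D$-modules, choose injections $\phi'$ and $\phi''$ for $N'$ and $N''$, and lift $\phi''$ to $N$. The snake lemma shows that $\delta(N)=\delta(N')+\delta(N'')$.

A module killed by a power of $P$ has a finite filtration whose factors are $D$-modules, and any two such filtrations have equivalent refinements. Summing over the factors gives the required extension of $\delta$.
\end{proof}

\section{A divisibility theorem for multiplicities}

\subsection{Main result}\label{Sympl}

\begin{defn}
Let $e\geq1$. We say that $R$ is \emph{commutative to order $e$} if
\[p\in F^{e+1}R\qquad\mbox{and}\qquad[F^iR,F^jR]\subseteq F^{i+j+e}R\quad\mbox{for all }i,j.\]
In that case a prime $\fq$ of $B$ is \emph{symplectic} if there are nonzero $a,b\in R$ such that
\[\gr a,\ \gr b\in\fq,\qquad\deg[a,b]=\deg a+\deg b+e,\qquad\gr[a,b]\notin\fq.\]
\end{defn}

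\begin{thm}
Let $R$ be commutative to order $e$, let $\fq$ be a symplectic prime of $B$, and let $N$ be an $R$-module with a good filtration. If $(\gr N)_\fq$ has finite length, then this length is divisible by $p$.
\end{thm}

We first treat a nilpotent version of the problem, and deduce the Theorem in \S\ref{ProofSympl}.

\subsection{A trace computation}\label{Trace}

\begin{lem}
Let $C$ be a local $\Fp$-algebra with nilpotent maximal ideal $\mathfrak n$. Let $t\in\mathfrak n$ be a central element such that $t^{e+1}=0$ and $[C,C]\subseteq t^eC$. Let $N$ be a $C$-module such that $V=N/tN$ has finite length $m$, and such that multiplication by $t^r$ induces an isomorphism $V\to t^rN/t^{r+1}N$ for $0\leq r\leq e$. Suppose that $[a,b]=t^ec$ for some $a,b\in\mathfrak n$ and some unit $c$. Then $p$ divides $m$.
\end{lem}
\begin{proof}
We may assume that $m\geq1$, so that $t^e\neq0$. By Cohen's theorem the commutative ring $C/t^eC$ has a coefficient field $K$. Choose a map of sets $\sigma:K\to C$ that lifts the inclusion and has $\sigma(0)=0$. Put
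\[J=\sum_{r=1}^et^r\sigma(K)\qquad\mbox{and}\qquad\Sigma=\sigma(K)+J.\]
The map $\sigma$ is a ring homomorphism modulo $t^eC$, and $t\cdot t^eC=0$. Hence $J$ is an additive group and $\Sigma J\subseteq J$. Moreover $J$ is central, because $t[C,C]=0$.

Choose a composition series $0=V_0\subset\cdots\subset V_m=V$, and elements $n_1,\ldots,n_m$ of $N$ such that the images of $n_1,\ldots,n_i$ form a $K$-basis of $V_i$ for each $i$. By the hypothesis on $N$, every element of $N$ is a $\Sigma$-linear combination of the $n_i$, and $N/t^eN$ is a free $K[t]/(t^e)$-module on their images. Write
\[an_i=\sum_j\alpha_{ij}n_j,\qquad bn_i=\sum_j\beta_{ij}n_j\qquad(\alpha_{ij},\beta_{ij}\in\Sigma).\]
Since $a$ and $b$ map $V_i$ into $V_{i-1}$, we have
\begin{equation}\label{triang}
\alpha_{ij},\ \beta_{ij}\in J\qquad\mbox{whenever }j\geq i.
\end{equation}
In particular these coefficients are central. Put $\gamma_{il}=\sum_j(\beta_{ij}\alpha_{jl}-\alpha_{ij}\beta_{jl})$. Expanding $abn_i-ban_i$ gives
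\begin{equation}\label{expand}
t^ecn_i=\sum_l\gamma_{il}n_l+\sum_{j<i}\big([a,\beta_{ij}]-[b,\alpha_{ij}]\big)n_j.
\end{equation}

Modulo $t^eC$, each $\gamma_{il}$ is a polynomial in $t$ over $K$. Reducing \eqref{expand} modulo $t^eN$ and using freeness, we find that $\gamma_{il}\in t^eC$ for all $i,l$. If $l\geq i$, then for each $j$ we have $j\geq i$ or $l\geq j$, so every product occurring in $\gamma_{il}$ has a factor in $J$ by \eqref{triang}. Thus $\gamma_{il}\in J$, and freeness gives the sharper statement
\[\gamma_{il}=t^e\sigma(x_{il})\quad\mbox{for some }x_{il}\in K\qquad(l\geq i).\]

Now divide \eqref{expand} by $t^e$, using the isomorphism $V\to t^eN$. The terms with $l<i$ and the terms of the last sum land in $V_{i-1}$, because $V_{i-1}$ is a submodule. Hence
\[cn_i\equiv\sum_{l\geq i}x_{il}n_l\qquad\mbox{in }V/V_{i-1}.\]
But $c$ acts on $V_i/V_{i-1}$ by its residue $\bar c\in K$. So $x_{ii}=\bar c$ for every $i$, and $\sum_i\gamma_{ii}=t^e\sigma(m\bar c)$. On the other hand
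\[\sum_i\gamma_{ii}=\sum_{i,j}[\beta_{ij},\alpha_{ji}]=0,\]
because one of $\beta_{ij},\alpha_{ji}$ is central by \eqref{triang}. Nonzero elements of $K$ lift to units and $t^e\neq0$, so $m\bar c=0$. Since $\bar c\neq0$, the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{Sympl}}\label{ProofSympl}
Let $C_0=\widetilde R/t^{e+1}\widetilde R$ and $N_0=\widetilde N/t^{e+1}\widetilde N$. The hypotheses on $R$ say that $C_0$ is an $\Fp$-algebra and that $[C_0,C_0]\subseteq t^eC_0$. Since $e\geq1$, the ideal $t^eC_0$ is central. Therefore
\[[x^p,y]=px^{p-1}[x,y]=0\qquad\mbox{for all }x,y\in C_0,\]
and all $p$th powers are central.

Let $C_1$ and $N_1$ be the localisations of $C_0$ and $N_0$ at the set of central elements whose image in $B$ lies outside $\fq$. By the previous paragraph, $C_1/tC_1=B_\fq$ and $N_1/tN_1=(\gr N)_\fq$. So $C_1$ is local, and $N_1$ is killed by some power of its maximal ideal. Let $C$ be the quotient of $C_1$ by that power.

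The element $t$ acts injectively on $\widetilde N$ and localisation is exact. So $t^r$ induces an isomorphism $N_1/tN_1\to t^rN_1/t^{r+1}N_1$ for $r\leq e$. Finally let $a,b$ be as in Definition \ref{Sympl}. In $\widetilde R$ we have
\[[at^{-\deg a},bt^{-\deg b}]=t^e\cdot[a,b]t^{-\deg[a,b]}.\]
The two entries on the left map into the maximal ideal of $C$, and $[a,b]t^{-\deg[a,b]}$ maps to a unit. Lemma \ref{Trace} applies to $C$ and $N_1$. \qed

\section{An obstruction to being elementary}

\subsection{Admissible hypersurfaces}\label{Adm}
In this section we assume that $R$ is commutative to order $e$, that
\[B=k[v,w,y_1,\ldots,y_r]\]
for some homogeneous variables $v,w,y_i$, and that $\fq=(v,w)$ is symplectic. We call $(v,w)$ a \emph{symplectic pair}. The residue field of $\fq$ is $\kappa=k(y_1,\ldots,y_r)$.

For a prime element $P\in\fq$, the ring $D=B_\fq/PB_\fq$ is a local domain of dimension one. Its integral closure $D'$ is a finite $D$-module.

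\begin{defn}
A homogeneous prime element $P\in\fq$ is \emph{admissible} if every residue field of $D'$ has degree divisible by $p$ over $\kappa$.
\end{defn}

If $P$ is admissible and $0\neq x\in D$, then $\ell_D(D/xD)=\ell_D(D'/xD')$ is divisible by $p$. Here the equality holds because $D'/D$ has finite length. So Lemma \ref{Curve} applies to $P\in B_\fq$.

\begin{lem}
Let $\alpha,\beta$ be the coprime positive integers with $\alpha\deg v=\beta\deg w$.
\begin{enumerate}[{(}a{)}]
\item If $\nu$ is an irreducible binary form of degree $p$ over $k$, then $P=\nu(v^\alpha,w^\beta)$ is admissible.
\item Suppose that $r\geq2$, and let $i,j$ be the coprime positive integers with $i\deg y_1=j\deg y_2$. Then $P=y_1^iv^{p\alpha}-y_2^jw^{p\beta}$ is admissible.
\end{enumerate}
\end{lem}
\begin{proof}
We use the fact that a binomial is absolutely irreducible if its two monomials have no common variable and their exponents have no common factor. Write $\theta$ for the image of $v^\alpha/w^\beta$ in the field of fractions of $D$.

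(a) Over the extension of $k$ of degree $p$, the element $P$ is a scalar times a product of $p$ distinct irreducible binomials $v^\alpha-\zeta w^\beta$. The Galois group permutes these transitively, so $P$ is prime. The element $\theta$ is algebraic of degree $p$ over $k$, so it lies in $D'$. As $k$ is algebraically closed in $\kappa$, every residue field of $D'$ contains an extension of $\kappa$ of degree $p$.

(b) The binomial $P$ is irreducible. We have $\theta^p=y_2^j/y_1^i\in D$, so $\theta\in D'$. Since $p$ does not divide both $i$ and $j$, the element $y_2^j/y_1^i$ is not a $p$th power in $\kappa$. We conclude as in (a).
\end{proof}

\subsection{A matrix presentation}\label{Matrix}
Let $P$ be one of the elements of Lemma \ref{Adm}. Write $P=vP_1+wP_2$ with $P_1,P_2$ homogeneous and nonzero. Let $A\in M_2(R)$ be any matrix whose entries have the symbols
\[\overline A=\begin{pmatrix}w&-v\\P_1&P_2\end{pmatrix},\]
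and put $M_A=R^2/R^2A$.

\begin{lem}
There is a good filtration on $M_A$ with $\gr M_A\cong\fq/PB$. Hence $M_A$ is torsion, $\ch(M_A)=[P]$, and $M_A$ is simple in $\cQ$.
\end{lem}
\begin{proof}
Give the basis vectors of the source of $A:R^2\to R^2$ the degrees $\deg vw$ and $\deg P$, and give those of the target the degrees $\deg v$ and $\deg w$. Then $A$ is a filtered map with associated graded map $\overline A$. This is injective because $\det\overline A=P\neq0$. Hence $\gr(xA)=(\gr x)\overline A$ for every nonzero row vector $x$, and $\gr M_A=B^2/B^2\overline A$. The map $(x_1,x_2)\mapsto x_1v+x_2w$ identifies this module with $\fq/PB$. The remaining statements follow from \S\ref{Cycle}.
\end{proof}

\subsection{The invariant}\label{Obstr}

\begin{thm}
The module $M_A$ is not pseudo-isomorphic to an elementary module.
\end{thm}
\begin{proof}
Let $\mathcal T$ be the class of $R$-modules $N$ such that $\gr N$ is killed by a power of $P$. For $N\in\mathcal T$ put
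\[\delta(N):=\delta\big((\gr N)_\fq\big)\in\mathbb Z/p\mathbb Z,\]
using the function of Lemma \ref{Curve}. By Lemma \ref{Additive}, $\mathcal T$ is closed under subquotients and $\delta$ is well defined and additive on $\mathcal T$.

If $N\in\mathcal T$ is pseudo-null, then $(\gr N)_\fq$ has finite length because $\fq$ has height two. So $\delta(N)=0$ by Theorem \ref{Sympl}. An isomorphism in $\cQ$ between $N_1,N_2\in\mathcal T$ is represented by a homomorphism $N_1'\to N_2/N_2'$ whose kernel and cokernel are pseudo-null, where $N_1/N_1'$ and $N_2'$ are pseudo-null as well. These four pseudo-null modules are subquotients of $N_1$ or $N_2$, so they lie in $\mathcal T$. Therefore $\delta(N_1)=\delta(N_2)$.

By Lemma \ref{Matrix}, $M_A\in\mathcal T$ and $(\gr M_A)_\fq$ is the maximal ideal of $D$. Hence
\[\delta(M_A)=\delta(D)-\delta(\kappa)=-1.\]
Suppose that $M_A$ is pseudo-isomorphic to $N=\bigoplus R/Rf_i$. Comparing characteristic cycles shows that $\prod\gr f_i$ is a scalar multiple of $P$. So $\gr N\cong B/PB$. Then $N\in\mathcal T$ and $\delta(N)=\delta(D)=0$, a contradiction.
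\end{proof}

\section{Iwasawa algebras}

\subsection{A family of filtrations}\label{IwaFilt}
Let $G$ be a $p$-valuable group of dimension $d$, and write $\Lambda=\Lambda_G$ and $\Omega=\Omega_G$. We may choose a $p$-valuation $\omega$ on $G$ that takes rational values and for which the Lie algebra $\gr G$ is abelian. Indeed, rational values can be arranged by \cite[III.3.1.11]{La}, and we can then subtract a small positive rational constant; see also \cite[\S7]{CSS}.

Let $g_1,\ldots,g_d$ be an ordered basis for $\omega$ and put $b_i=g_i-1$. Choose $s_0\geq1$ such that $s_0$ and all $m_i:=s_0\,\omega(g_i)$ are integers. For $\mu\in\mathbb N^d$ write $\mathbf b^\mu=b_1^{\mu_1}\cdots b_d^{\mu_d}$ and $|\mu|=\sum m_i\mu_i$. Every element of $\Lambda$ has a unique expansion $\sum\lambda_\mu\mathbf b^\mu$ with $\lambda_\mu\in\Zp$. For an integer $s\geq s_0$ we set
\[\deg_s\Big(\sum\lambda_\mu\mathbf b^\mu\Big)=\min_\mu\big(s\,v_p(\lambda_\mu)+|\mu|\big).\]

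\begin{lem}
For every $s\geq s_0$ the function $\deg_s$ defines a complete ring filtration on $\Lambda$, and
\[\gr\Lambda=\Fp[\pi,X_1,\ldots,X_d],\]
where $\pi=\gr p$ has degree $s$ and $X_i=\gr b_i$ has degree $m_i$.
\end{lem}
\begin{proof}
For $s=s_0$ this is Lazard's theorem \cite[III.2.3]{La}, since $\gr G$ is abelian. It amounts to the inequalities
\[\deg_{s_0}(\mathbf b^\mu\mathbf b^{\mu'}-\mathbf b^{\mu+\mu'})>|\mu|+|\mu'|.\]
These persist for $s\geq s_0$, because $\deg_s\geq\deg_{s_0}$.
\end{proof}

So $\Lambda$ satisfies the assumptions of \S\ref{Filt}. The quotient filtration on $\Omega$ does not depend on $s$. We write $\deg_\Omega$ for its degree function, and note that $\gr\Omega=\Fp[X_1,\ldots,X_d]$.

\subsection{Commutators}\label{Comm}
Suppose now that $G$ is not abelian. Since $G$ embeds in $\Omega^\times$, some $[b_i,b_j]$ is nonzero in $\Omega$. So
\[e:=\min_{i,j}\big(\deg_\Omega[b_i,b_j]-m_i-m_j\big)\]
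is finite, and $e\geq1$ because $\gr\Omega$ is commutative.

\begin{prop}
Let $s\geq s_0$ satisfy $s>e+2\max m_i$, and filter $\Lambda$ by $\deg_s$.
\begin{enumerate}[{(}a{)}]
\item $\Lambda$ is commutative to order $e$.
\item If the pair $i,j$ attains the minimum defining $e$, then $[b_i,b_j]$ has degree $m_i+m_j+e$. Its symbol $z$ is a nonzero linear combination of powers $X_l^{p^{n_l}}$ of the variables, and it does not depend on $s$.
\item For a suitable choice of $s$, the ring $\gr\Lambda$ has a symplectic pair.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Consider the expansion of $[b_i,b_j]$. The terms with a unit coefficient have degree at least $m_i+m_j+e$, by the definition of $e$. The other terms have degree at least $s$, which is strictly larger. By the Leibniz rule and continuity, $[F^n\Lambda,F^{n'}\Lambda]\subseteq F^{n+n'+e}\Lambda$ for all $n,n'$. Also $\deg p=s>e$.

(b) By the proof of (a), we may compute the degree and the symbol in $\Omega$. We have $[b_i,b_j]=g_jg_i(h-1)$, where $h=g_i^{-1}g_j^{-1}g_ig_j\neq1$. Write $h=g_1^{\lambda_1}\cdots g_d^{\lambda_d}$ with $\lambda_l\in\Zp$. If $\lambda_l\neq0$ has valuation $n_l$, then in $\Omega$
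\[g_l^{\lambda_l}=1+c_lb_l^{p^{n_l}}+\mbox{higher powers of }b_l,\qquad c_l\in\Fp^\times.\]
So $z$ is the sum of those terms $c_lX_l^{p^{n_l}}$ that have the least degree.

(c) Take $i,j$ and $z$ as in (b). The element $z$ cannot be divisible by both $X_i$ and $X_j$. After interchanging $i$ and $j$ if necessary, we may assume that $X_i$ does not divide $z$. Choose $s=nm_j$ with $n$ large and prime to $p$, and put
\[a=b_i,\qquad b=p-b_j^n,\qquad v=\gr a=X_i,\qquad w=\gr b=\pi-X_j^n.\]
Then $\gr\Lambda$ is the polynomial ring in $v$, $w$ and the $X_l$ with $l\neq i$. The commutator
\[[a,b]=-\sum_{l=0}^{n-1}b_j^l\,[b_i,b_j]\,b_j^{n-1-l}\]
has degree $\deg a+\deg b+e$ and symbol $-nX_j^{n-1}z$. The image of this symbol in $\gr\Lambda/(v,w)=\Fp[X_l:l\neq i]$ is obtained by setting $X_i=0$, so it is nonzero.
\end{proof}

\subsection{Proof of Theorem A}
If $G$ is abelian then $\Lambda$ is a power series ring over $\Zp$. This is a unique factorisation domain, so (a) implies (b). The structure theorem of \cite{CSS} shows that (b) implies (c). If $G$ is not abelian, then Proposition \ref{Comm} puts us in the situation of \S\ref{Adm}, and Theorem \ref{Obstr} shows that (c) fails. \qed

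\subsection{Congruence subgroups}\label{Example}
Let $p$ be odd, let $l\geq1$, and let $G$ be the kernel of reduction modulo $p^l$ on $\SL_2(\Zp)$ or on $\GL_2(\Zp)$. Put
\[g_1=\begin{pmatrix}1&p^l\\0&1\end{pmatrix},\qquad g_2=\begin{pmatrix}1&0\\p^l&1\end{pmatrix},\qquad g_3=\exp\begin{pmatrix}p^l&0\\0&-p^l\end{pmatrix},\]
and in the case of $\GL_2$ let $g_4$ be the scalar matrix $\exp(p^l)$. These form an ordered basis for the $p$-valuation $\omega(g)=v_p(g-1)-\frac14$, and all the $m_i$ are equal to one integer $m$.

All commutators lie in $G^{p^l}$, and $g_1^{-1}g_2^{-1}g_1g_2\equiv g_3^{p^l}$ modulo $G^{p^{l+1}}$. Hence $e=(p^l-2)m$, and $\gr[b_1,b_2]=X_3^{p^l}$ for large $s$. So $(X_1,X_2)$ is already a symplectic pair. The polynomial $T^p-T-1$ is irreducible over $\Fp$, so $X_1^p-X_1X_2^{p-1}-X_2^p$ is admissible. By Theorem \ref{Obstr}, the cokernel of
\[\begin{pmatrix}b_2&-b_1\\b_1^{p-1}-b_2^{p-1}&-b_2^{p-1}\end{pmatrix}\]
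is not pseudo-isomorphic to an elementary $\Lambda_G$-module.

\subsection{Unramified coefficients}\label{Coeff}
We justify the claim made in \S\ref{IntroCoeff}. Let $G$ be non-abelian with $d\geq3$, and take the symplectic pair of Proposition \ref{Comm}(c). There are $d-1\geq2$ further variables, so we may build $A\in M_2(\Lambda)$ from the element $P$ of Lemma \ref{Adm}(b).

Let $\cO$ be unramified with residue field $k$. The ring $\cO[[G]]=\cO\otimes_{\Zp}\Lambda$ is commutative to order $e$, its graded ring is $k\otimes\gr\Lambda$, and $(v,w)$ remains a symplectic pair. Lemma \ref{Adm}(b) holds over $k$ for the same $P$. So Theorem \ref{Obstr} applies to $\cO\otimes M_A$.

\section{Characteristic elements}
In this section $G$ is a non-abelian $p$-valuable group, and $H$, $\Gamma$ and $S$ are as in \S\ref{IntroChar}. We filter $\Lambda$ as in Proposition \ref{Comm}(c), and take $P$ and $\overline A$ as in \S\ref{Matrix}.

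\subsection{Finite generation over $\Lambda_H$}\label{Storsion}

\begin{lem}
The lift $A$ of $\overline A$ can be chosen to be invertible over $\Lambda_S$.
\end{lem}
\begin{proof}
Let $\gamma\in G$ map to a topological generator of $\Gamma$. Let $\psi:\Lambda\to\Omega_\Gamma=\Fp[[T]]$ be the natural map, where $T=\psi(\gamma-1)$. Start with any lift $A_0$ and put $A=A_0+(\gamma-1)^nI$. For large $n$ the entries of $A$ and $A_0$ have the same symbols. The quadratic polynomial $\det(\psi(A_0)+xI)$ has at most two roots $x$, so we may also arrange that $\det\psi(A)\neq0$.

Then $\Fp\otimes_{\Lambda_H}M_A=\coker\psi(A)$ is finite. By Nakayama's Lemma for compact modules, $M_A$ is finitely generated over $\Lambda_H$, so it is $S$-torsion. Thus $A$ defines a surjective endomorphism of the noetherian module $\Lambda_S^2$, and is invertible.
\end{proof}

\subsection{Proof of Theorem B}
Take $A$ as in Lemma \ref{Storsion}. Suppose that $x\in\Lambda[1/p]$ is a unit of $\Lambda_{S^\ast}$ with $\partial[x]=[M_A]$. Write $x=p^rf$ with $r\in\mathbb Z$ and $f\in\Lambda\setminus p\Lambda$, and put $N=\Lambda/\Lambda f$. Then
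\begin{equation}\label{classes}
[M_A]=[N]+r[\Omega]
\end{equation}
in $K_0(\MHG)$, and hence in $K_0(\cQ)$. By \S\ref{Cycle}, the latter group is free abelian on the simple objects of $\cQ$. The modules $M_A$ and $\Omega$ are simple in $\cQ$. They are not isomorphic there, because their cycles $[P]$ and $[\pi]$ differ.

We claim that $\Omega$ is not a composition factor of $N$ in $\cQ$. The image of $f$ in $\Omega$ is nonzero, so $\gr(N/pN)$ is killed by $\pi$ and by a nonzero element of $\gr\Omega$. Hence $N/pN$ is pseudo-null, and multiplication by $p$ is an epimorphism of $N$ in $\cQ$. Since $N$ has finite length, $p$ acts as an automorphism of $N$, of each of its subobjects, and so of each composition factor. But $p$ kills $\Omega$, which proves the claim.

Now \eqref{classes} forces $r=0$, and then $N\cong M_A$ in $\cQ$. This contradicts Theorem \ref{Obstr}. \qed

\section{The case of $\GL_2$}
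Let $p\geq5$, let $G$ and $H$ be as in Theorem C, and write $G_0=\GL_2(\Zp)$. Fix $l\geq1$ such that $U=1+p^lM_2(\Zp)$ lies in $G$. Then $U$ is normal in $G_0$, and $U=U'\times Z$, where $U'=U\cap\SL_2(\Zp)=U\cap H$ and $Z$ is the group of scalar matrices in $U$.

\subsection{An anti-automorphism}\label{Tau}
For $g\in G_0$ put
\[\tau(g)=\det(g)g^{-1}=\tr(g)-g.\]
This is an anti-automorphism of $G_0$. It inverts the elements of $U'$ and fixes those of $Z$, and it extends to a continuous anti-automorphism of $\Lambda_U$.

\begin{lem}
Every $g\in G_0$ is conjugate to $\tau(g)$ in $G_0$.
\end{lem}
\begin{proof}
This is clear if $g$ is scalar. Otherwise write $g=a+p^nY$, where $a\in\Zp$ and $Y\in M_2(\Zp)$ is not scalar modulo $p$. Then $\tau(g)=a+p^nY'$ with $Y'=\tr(Y)-Y$. The matrices $Y$ and $Y'$ have the same characteristic polynomial, and neither is scalar modulo $p$. So each has a cyclic vector in $\Zp^2$, and both are conjugate in $G_0$ to the same companion matrix.
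\end{proof}

Fix an ordered transversal $\mathcal R$ for $U$ in $G_0$, and for $f\in\Lambda_U$ put
\[\mathcal N(f)=\prod_{g\in\mathcal R}gfg^{-1}\in\Lambda_U.\]

\begin{prop}
Let $\varrho:U\to\GL_n(\cO[[\Gamma]])$ be a continuous homomorphism. Then
\[\det\varrho(\mathcal N(f))=\det\varrho(\mathcal N(\tau f))\qquad\mbox{for all }f\in\Lambda_U.\]
\end{prop}
\begin{proof}
Let $\varrho'$ be the representation of $G_0$ induced from $\varrho$. Its restriction to $U$ is the direct sum of the representations $u\mapsto\varrho(gug^{-1})$ for $g\in\mathcal R$. Hence $\det\varrho'(f)=\det\varrho(\mathcal N(f))$, and likewise for $\tau f$.

By the Lemma, $\tr\varrho'(x)=\tr\varrho'(\tau x)$ for all $x\in U$, and hence for all $x\in\Lambda_U$ by linearity and continuity. Taking $x=f^i$ gives $\tr\varrho'(f)^i=\tr\varrho'(\tau f)^i$ for all $i\geq1$. Since $\cO[[\Gamma]]$ is a domain of characteristic zero, Newton's identities show that $\varrho'(f)$ and $\varrho'(\tau f)$ have the same determinant.
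\end{proof}

\subsection{Invariants of odd degree}\label{Odd}
Filter $\Lambda_U$ using the ordered basis of \S\ref{Example} and any $s\geq s_0$ with $s>m$. If $I$ is the augmentation ideal, then $F^n\Lambda_U$ is the sum of the ideals $p^iI^j$ with $si+mj\geq n$. So the filtration is preserved by $G_0$ and by $\tau$. We have
\[B=\gr\Lambda_U=\Fp[\pi,X_1,X_2,X_3,X_4].\]
The map $u\mapsto u-1$ identifies $U'/(U')^p\cong\mathfrak{sl}_2(\Fp)$ with the span of $X_1,X_2,X_3$. The group $G_0$ acts on this span by the adjoint representation, and $\tau$ acts on it by $-1$. Both fix $\pi$ and $X_4$.

Consider the Casimir element and the Moore determinant
\[c=X_3^2+4X_1X_2,\qquad\Delta=\det\big(X_i^{p^{j-1}}\big)_{1\leq i,j\leq3}.\]
An element of $\GL_3(\Fp)$ multiplies $\Delta$ by its determinant, and the adjoint representation has determinant one. So both $c$ and $\Delta$ are $G_0$-invariant. The polynomial $\Delta$ has degree $n_0=1+p+p^2$, which is odd. For $j\geq0$ put
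\[P_j^\pm=X_4^{n_0+2j}\pm\Delta c^j.\]

\begin{lem}
The $P_j^\pm$ are pairwise non-associate $G_0$-invariant prime elements of $B$, and $\tau(P_j^+)=P_j^-$.
\end{lem}
\begin{proof}
The Moore determinant is a product of pairwise non-proportional linear forms, one of which is $X_1$. Since $X_1$ does not divide $c$, Eisenstein's criterion at $X_1$ shows that $P_j^\pm$ is irreducible. These polynomials are monic in $X_4$ and distinct, so they are not associate. Finally $\tau(\Delta)=-\Delta$ and $\tau(c)=c$.
\end{proof}

\subsection{Proof of Theorem C}\label{ProofC}
For each $j\geq0$ choose $a_j\in\Lambda_{U'}$ with symbol $\Delta c^j$, and put
\[f_j=b_4^{n_0+2j}+a_j,\qquad f_j^+=\mathcal N(f_j),\qquad f_j^-=\mathcal N(\tau f_j).\]
By Lemma \ref{Odd}, $\gr f_j^\pm=(P_j^\pm)^{[G_0:U]}$. As a $\Lambda_U$-module,
\begin{equation}\label{restrict}
\Lambda_G/\Lambda_Gf_j^\pm\cong\bigoplus_{g\in G/U}\Lambda_U/\Lambda_U\,gf_j^\pm g^{-1}.
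\end{equation}
The image of $gf_j^\pm g^{-1}$ in $\Omega_Z$ is a power of $b_4$, so it is nonzero. By Nakayama's Lemma each summand in \eqref{restrict} is finitely generated over $\Lambda_{U'}$. Hence $f_j^\pm\in S$, and we may define
\[\xi_j=[f_j^+]\,[f_j^-]^{-1}\in K_1(\Lambda_{S^\ast}).\]
Let $\Xi$ be the subgroup generated by the $\xi_j$.

Given $\rho$, apply Proposition \ref{Tau} to the homomorphism $u\mapsto\rho(u)\cdot uH$. This gives $\Phi_\rho(\xi_j)=1$ for all $j$, which proves (a).

A module in $\MHG$ is finitely generated and torsion over $\Lambda_U$, since its quotient by its $p$-power torsion is finitely generated over $\Lambda_{U'}$. So restricting to $U$ and taking the characteristic cycle defines a homomorphism $\ch$ from $K_0(\MHG)$ to the group of divisors of $B$. By \eqref{restrict} and the invariance of $P_j^\pm$,
\[\ch(\partial\xi_j)=[G:U]\,[G_0:U]\,\big([P_j^+]-[P_j^-]\big).\]
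These divisors are linearly independent. So $\Xi$ is free abelian on the $\xi_j$, and (b) holds.

The same formula shows that if $1\neq\xi\in\Xi$, then $\ch(\partial\xi)$ has a negative coefficient at one of the $P_j^\pm$. On the other hand, suppose that $x=p^{-r}f$ is a unit of $\Lambda_{S^\ast}$, where $f\in\Lambda_G$. Then
\[\ch(\partial[x])=\ch(\Lambda_G/\Lambda_Gf)-r\,[G:U]\,[\pi],\]
which has no negative coefficient away from $\pi$. This proves (c).

Finally, let $1\neq\xi\in\Xi$. By (a), $\xi$ satisfies the condition on values in each of the four cases of the Conjecture. All four sets $\mathcal X$ lie in $\Lambda[1/p]$, so by (c) the conclusion fails in each case. \qed

\subsection{Proof of Corollary D}
Let $\xi'$ denote the image of $\xi\in\Xi$ in $K_1(\cO[[G]]_{S^\ast})$. By Theorem C(a), the elements $\mathcal L\xi'$ and $\mathcal L$ have the same value at every continuous representation. Regarding $\cO[[G]]$-modules as $\Lambda_G$-modules sends $\partial\xi'$ to $[\cO:\Zp]\,\partial\xi$. The group $\Xi$ is torsion-free and $\partial$ is injective on it, so the classes $\partial(\mathcal L\xi')$ are pairwise distinct. \qed

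\end{document}
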